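# Covariant generalized 11D supergravity and non-unimodular tri-vector deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In arXiv:2209.01423, Bakhmatov, Çatal-Özer, Deger, Gubarev and Musaev generalized 11D supergravity by a tensor $J^{mn}$, for a truncated sector of backgrounds $M_7\times M_4$. We give generalized equations for the full metric and 3-form, with no split and no truncation. The constraints on $J$ have two branches. On one, the equations follow from an action and extend massive 11D supergravity to non-commuting Killing vectors. On the other, they are equivalent to type IIB supergravity with a $GL(2,\mathbb R)$ twist along a dual coordinate. We prove that they are solved by the tri-vector deformation of an arbitrary 11D solution along any three-dimensional isometry algebra with non-null three-dimensional orbits.

## 1 Introduction

The $\kappa$-symmetry of the Green–Schwarz string does not force the background to solve the type II equations. It only requires generalized supergravity, which contains an additional Killing vector $I$ [2,3]. Non-unimodular Yang–Baxter deformations produce solutions of that theory [4].

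In eleven dimensions the deformation parameter is a tri-vector $\Omega=\frac1{3!}\rho^{ijk}k_i\wedge k_j\wedge k_k$, built from Killing vectors with $[k_i,k_j]=f_{ij}{}^kk_k$. It generates ordinary solutions if $\rho$ obeys a generalized Yang–Baxter equation and is unimodular, $\rho^{ikl}f_{kl}{}^j=0$ [5].

The authors of [1] dropped unimodularity and obtained equations containing a tensor $J^{mn}$. These apply to warped products $M_7\times M_4$ with no Kaluza–Klein vectors and with the 3-form along $M_4$. They come with seven conditions on $J$, one of which depends on the frame. The truncation has since been removed for unimodular deformations [6]. To our knowledge it has not been removed for the generalized equations.

A separate line of work is massive 11D supergravity [7–9], which uses commuting Killing vectors and a symmetric mass matrix. The tensor produced by a tri-vector need not be symmetric, and its vectors need not commute. Our equations extend that construction in both directions.

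Let the vectors $k_i$ span a Lie algebra $\mathfrak k$ preserving the metric $g$, a 3-form $C$ and a 4-form $G$. Let $J^{MN}=J^{ij}k_i^Mk_j^N$, with constant $J^{ij}$ subject to

$$\mathcal L_{k_l}J=0,\qquad J^{i[j}J^{kl]}=0 .\tag{1.1}$$

The second condition is the quadratic constraint of [1]. Write $\iota_i$ for contraction with $k_i$, and set $\iota_J=J^{ij}\iota_i\iota_j$ and $h_{ij}=g(k_i,k_j)$. On a form $\varphi$ of weight $w$ define

$$\hat d\varphi=d\varphi+T^i\wedge\iota_i\varphi+\tfrac w3\,Z\wedge\varphi,\qquad T^i=J^{ij}\iota_jC,\qquad Z=\iota_JC .\tag{1.2}$$

The coframe $e^a$ has weight 1, $C$ and $G$ have weight 3, and $*G$ has weight 6. A metric connection $\omega$ of weight 0 and its curvature are defined by

$$\begin{aligned}
&\hat de^a+\omega^a{}_b\wedge e^b=0,\qquad \hat{\mathcal R}_{ab}=d\omega_{ab}+\omega_{ac}\wedge\omega^c{}_b-\tfrac12P_{i\,ab}\,T^i,\\
&P_i=dk_i^\flat+h_{ij}T^j+\tfrac23Z\wedge k_i^\flat-(\iota_iT^j)\wedge k_j^\flat .
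\end{aligned}\tag{1.3}$$

We write $\hat R_{MN}$ for the corresponding Ricci tensor. The 4-form is tied to $C$ by

$$\iota_iG=\tfrac12\,\iota_i(d+\hat d)C .\tag{1.4}$$

With mostly plus signature and $\varphi\wedge*\psi=\langle\varphi,\psi\rangle\,\mathrm{vol}$, **the generalized equations are**

$$\begin{aligned}
\hat R_{(MN)}&=\tfrac12\langle\iota_MG,\iota_NG\rangle-\tfrac16g_{MN}|G|^2+Q_{MN},\\
\hat dG&=-\iota_J{*G},\\
\hat d{*G}+\tfrac12G\wedge G&=J^{ij}\big(\iota_j{*P_i}-2\,\iota_i{*P_j}\big),
\end{aligned}\tag{1.5}$$

where

$$Q_{MN}=-2J_{MP}J_N{}^P+J^P{}_P\,J_{(MN)}+\tfrac16g_{MN}\big(4J_{PQ}J^{PQ}-2J_{PQ}J^{QP}-(J^P{}_P)^2\big).\tag{1.6}$$

At $J=0$ they are the ordinary equations. They have a gauge symmetry with an invariant 2-form parameter $\chi$ of weight 3. With $\lambda^i=J^{ij}\iota_j\chi$, it reads

$$\delta C=\hat d\chi,\qquad \delta e^a=\lambda^ik_i^a-\tfrac13(\iota_i\lambda^i)e^a,\qquad \delta G=\lambda^i\wedge\iota_iG-(\iota_i\lambda^i)G .\tag{1.7}$$

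We establish four results, all local.

i) A solution of (1.1) is either symmetric or built from two commuting vectors.

ii) For symmetric $J$ the equations follow from a gauge invariant action, whether or not $\mathfrak k$ is abelian.

iii) For two commuting vectors and any $2\times2$ matrix $J$, they are equivalent to type IIB supergravity twisted by $SL(2,\mathbb R)$ and the trombone scaling.

iv) The algebraic conditions on a non-unimodular $\rho$ leave only ten-dimensional bi-vector deformations and volume elements of three-dimensional subalgebras. The latter map arbitrary invariant 11D solutions to solutions of (1.5), provided the orbits are three-dimensional and non-null.

Section 2 proves i)–iii) and compares the equations with earlier ones. Section 3 proves iv) and gives examples. Section 4 lists what remains open. The comparison of Einstein equations needed for iii) is in Appendix A.

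## 2 Generalized supergravity in eleven dimensions

### 2.1 Constraints on $J$

Let $\mathcal A^{ij}=J^{[ij]}$. If $\mathcal A=0$, the quadratic constraint is empty and $J$ is any invariant symmetric tensor. We call this the *symmetric branch*.

Suppose $\mathcal A\neq0$. Antisymmetrizing the constraint in all four indices gives $\mathcal A\wedge\mathcal A=0$, so $\mathcal A=k_1\wedge k_2$ in a suitable basis. The constraint itself says that every vector $\xi_iJ^{ij}k_j$ lies in the plane of $k_1,k_2$. Since $J^T=J-2\mathcal A$, the same holds for the other index.

Invariance of $\mathcal A$ gives $k_1\wedge[k_1,k_2]=k_2\wedge[k_1,k_2]=0$, so $k_1$ and $k_2$ commute. Conversely, every $2\times2$ matrix on two commuting vectors solves (1.1). We call this the *planar branch*, and on it we take $\mathfrak k$ to be this plane.

On both branches $\iota_iZ=0$, and $\hat d$ is a derivation of the algebra of invariant forms. Below we work where $\mathfrak k$ acts locally freely and choose an invariant coframe. Contracting the first equation of (1.3) with $k_i$ then gives

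$$\iota_i\omega_{ab}=-\tfrac12P_{i\,ab},\qquad\text{so that}\qquad \hat{\mathcal R}=\hat d\omega+\omega\wedge\omega .\tag{2.1}$$

### 2.2 The symmetric branch

Here $Z=0$ and $\iota_J=0$. On a ten-form $T^i\wedge\iota_i\varphi=-Z\wedge\varphi=0$, so we may integrate by parts with $\hat d$.

Put $G[C]=dC+\frac12T^i\wedge\iota_iC$. Cartan's formula gives $\iota_jG[C]=-d\iota_jC+T^i\wedge\iota_j\iota_iC$. It follows that, on invariant forms,

$$\delta G[C]=\hat d\,\delta C,\qquad \hat dG[C]=0,\qquad \hat d^2\varphi=-J^{ij}\iota_jG[C]\wedge\iota_i\varphi .\tag{2.2}$$

Commutativity of the $k_i$ was not used.

By (1.4), $G-G[C]$ is invariant and has no legs along the orbits. The second equation of (1.5) says that it is closed. It can therefore be absorbed locally into $C$ without changing $T^i$, and we set $G=G[C]$.

Consider the Lagrangian

$$\begin{aligned}
L&=(\hat R-\mathcal V)\,\mathrm{vol}-\tfrac12G\wedge*G-\tfrac12\int_0^1ds\;C\wedge G[sC]\wedge G[sC],\\
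\mathcal V&=J_{MN}J^{MN}-\tfrac12(J^M{}_M)^2 .
\end{aligned}\tag{2.3}$$

We vary it among invariant fields. In $\hat R\,\mathrm{vol}=\hat{\mathcal R}^{ab}\wedge*(e_a\wedge e_b)$, the terms containing $\delta\omega$ form a total derivative by (1.3).

**Metric variation.** The potential contributes $W_{MN}-\frac12g_{MN}\mathcal V$ to the right side of the Einstein equation, where $W_{MN}=-2J_{MP}J_N{}^P+J^P{}_PJ_{MN}$. Since $W^M{}_M=-2\mathcal V$, trace reversal gives $W_{MN}+\frac13g_{MN}\mathcal V$. This is $Q_{MN}$ for symmetric $J$.

**3-form variation.** Up to total derivatives, the three terms of (2.3) give

$$-\delta T^i\wedge*P_i=-\delta C\wedge J^{ij}\iota_j{*P_i},\qquad -\delta C\wedge\hat d{*G},\qquad -\tfrac12\delta C\wedge G\wedge G .$$

The first expression uses (2.1). For the third, (2.2) turns the variation of the integrand into $\partial_s\big(s\,\delta C\wedge G[sC]\wedge G[sC]\big)$. The sum gives the last equation of (1.5).

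**Gauge invariance.** Let $\Lambda=\lambda^i\wedge\iota_i$, so that $\delta e^a=\Lambda e^a$. From $\delta C=\hat d\chi$ and (2.2),

$$\delta G=\Lambda G,\qquad \delta T^i=-d\lambda^i-T^j\wedge\iota_j\lambda^i+\lambda^j\wedge\iota_jT^i .$$

The second relation says that $\delta\hat d=[\Lambda,\hat d]$ on invariant forms. Hence $\delta\omega=\Lambda\omega$ and $\delta\hat{\mathcal R}=\Lambda\hat{\mathcal R}$, and the frame components of $G$ and $\hat{\mathcal R}$ do not change.

The frame components of $J$ vary by the symmetric part of the antisymmetric matrix $J\chi J$, which is zero. The volume form is invariant because $\iota_i\lambda^i=0$. The last term of (2.3) changes by $-\frac12\hat d\chi\wedge G\wedge G$, which is exact. This proves ii).

### 2.3 The planar branch

Take $k_\alpha=\partial/\partial z^\alpha$, $\alpha=1,2$, spanning a spacelike plane, and $\epsilon_{12}=1$. With $\theta^\alpha=dz^\alpha+A^\alpha$, write

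$$\begin{aligned}
g&=\gamma+h_{\alpha\beta}\theta^\alpha\theta^\beta,\qquad h=v\,m,\qquad\det m=1,\\
C&=C_3+B_\alpha\wedge\theta^\alpha+V\wedge\theta^1\wedge\theta^2,\\
G&=G_4+G_\alpha\wedge\theta^\alpha+\mathcal F\wedge\theta^1\wedge\theta^2 .
\end{aligned}\tag{2.4}$$

Set $K^\alpha{}_\beta=J^{\alpha\gamma}\epsilon_{\gamma\beta}$ and $\kappa=\operatorname{tr}K$. Let $\Delta$ act on nine-dimensional fields by the $GL(2)$ generator $K$ combined with the scaling $-w\kappa/3$:

$$\begin{gathered}
\Delta\gamma=-\tfrac23\kappa\gamma,\qquad \Delta h=K^Th+hK-\tfrac23\kappa h,\qquad \Delta A=-KA,\\
\Delta B=(K^T-\kappa)B=-\epsilon JB,\qquad \Delta V=0,\qquad \Delta G_4=-\kappa G_4 .
\end{gathered}\tag{2.5}$$

We have $T^\alpha=J^{\alpha\beta}B_\beta-V\wedge K^\alpha{}_\beta\theta^\beta$ and $Z=\kappa V$. Thus $\hat d$ acts on components as $d$ does in an ordinary reduction, after the replacements

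$$d\to D=d-V\wedge\Delta,\qquad dA^\alpha\to F^\alpha=dA^\alpha+J^{\alpha\beta}B_\beta .\tag{2.6}$$

Relation (1.4) becomes $\mathcal F=dV$ and $G_\alpha=dB_\alpha+\epsilon_{\alpha\beta}F^\beta\wedge V$. The field $C_3$ drops out.

Take $\mathrm{vol}=v\,\mathrm{vol}_9\wedge\theta^1\wedge\theta^2$. Then $*G=G_7+G_{6\alpha}\wedge\theta^\alpha+G_5\wedge\theta^1\wedge\theta^2$, with

$$G_7=v^{-1}{*_9}\mathcal F,\qquad G_{6\alpha}=-\epsilon_{\alpha\beta}m^{\beta\gamma}{*_9}G_\gamma,\qquad G_5=v\,{*_9}G_4 .$$

Also $P_\alpha=Dh_{\alpha\beta}\wedge\theta^\beta+h_{\alpha\beta}F^\beta$. Defining $\tilde F_\alpha=vh_{\alpha\beta}{*_9}F^\beta$, we find

$$J^{\alpha\beta}\iota_\beta{*P_\alpha}=-v\,{*_9}\operatorname{tr}(Kh^{-1}Dh)-\tilde F_\alpha\wedge K^\alpha{}_\beta\theta^\beta .$$

Transposing $J$ replaces $K$ by $K-\kappa$ in this formula. The two form equations in (1.5) therefore reduce to

$$DG_4-G_\alpha\wedge F^\alpha=-\kappa G_5,\tag{2.7a}$$

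$$DG_5+G_4\wedge\mathcal F-G_1\wedge G_2=0,\tag{2.7b}$$

$$DG_{6\alpha}+\epsilon_{\alpha\beta}G_5\wedge F^\beta+G_4\wedge G_\alpha=\tilde F_\beta(K-2\kappa)^\beta{}_\alpha=\Delta\tilde F_\alpha,\tag{2.7c}$$

$$DG_7+G_{6\alpha}\wedge F^\alpha+\tfrac12G_4\wedge G_4=v\,{*_9}\big[\operatorname{tr}(Km^{-1}Dm)-3\kappa D\log v\big].\tag{2.7d}$$

The remaining components of $\hat dG=-\iota_J{*G}$ hold identically.

Now introduce a coordinate $y$, put $\eta=dy+V$, and replace every nine-dimensional field $\Phi$ by $e^{y\Delta}\Phi$. Define type IIB fields by the usual dictionary [10]. The axio-dilaton matrix is $m$, and the Einstein metric, 2-forms and 5-form are

$$g_B=v^{1/2}\gamma+v^{-3/2}\eta^2,\qquad \mathcal B_\alpha=B_\alpha-\epsilon_{\alpha\beta}A^\beta\wedge dy,\qquad F_5=G_4\wedge\eta+G_5 .\tag{2.8}$$

The 5-form is self-dual for the orientation $\eta\wedge\mathrm{vol}_9$. These are the most general IIB fields whose $y$-derivatives equal

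$$\Delta g_B=-\tfrac\kappa2g_B,\quad \Delta m=K^Tm+mK-\kappa m,\quad \Delta\mathcal B=(K^T-\kappa)\mathcal B,\quad \Delta F_5=-\kappa F_5 .\tag{2.9}$$

The traceless part of $K$ is an $SL(2,\mathbb R)$ twist, and its trace is a trombone twist.

The ten-dimensional exterior derivative acts on components as $D+\eta\wedge\Delta$. Hence

$$H_\alpha=d\mathcal B_\alpha=G_\alpha-\epsilon_{\alpha\beta}F^\beta\wedge\eta,\qquad \tilde H_\alpha\equiv\epsilon_{\alpha\beta}m^{\beta\gamma}{*H_\gamma}=G_{6\alpha}\wedge\eta+\tilde F_\alpha .$$

The IIB equation $dF_5=H_1\wedge H_2$ splits into (2.7a) and (2.7b). The equation $d\tilde H_\alpha=F_5\wedge H_\alpha$ splits into (2.7c) and

$$D\tilde F_\alpha+G_{6\alpha}\wedge\mathcal F-G_5\wedge G_\alpha=0 .\tag{2.10}$$

Appendix A shows that (2.10) is the mixed component of the first equation in (1.5). It also shows that the IIB Einstein and scalar equations are equivalent to (2.7d) and the other components of that equation. This proves iii). The equivalence is pointwise: at each point the two sets of equations are linear combinations of each other.

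Finally, take $\chi=\chi_\alpha\wedge dz^\alpha+\zeta\,dz^1\wedge dz^2$ and $\bar B_\alpha=B_\alpha+\epsilon_{\alpha\beta}A^\beta\wedge V$. Then (1.7) gives

$$\delta V=d\zeta,\qquad\delta A=-J\chi+\zeta\Delta A,\qquad\delta\bar B=D\chi+\zeta\Delta\bar B,$$

and $\delta\Phi=\zeta\Delta\Phi$ for $\gamma$, $h$ and $G_4$. Since $\mathcal B=\bar B-\epsilon A\wedge\eta$, this is the IIB transformation $\delta\mathcal B_\alpha=d\chi_\alpha$ combined with the diffeomorphism $\zeta\partial_y$. So (1.7) is a symmetry on this branch as well.

### 2.4 Comparison with other approaches

**Massive 11D supergravity.** For commuting vectors and symmetric $J$, (2.3) is the theory of [7–9], and iii) reduces to the result of [8]. The torsion $T^i$ and the deformed gauge transformation originate in those papers.

**Nine-dimensional gaugings.** The twisted IIB reduction itself is known [11]. Equations (1.5) give it a covariant eleven-dimensional form that includes the trombone.

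**Generalized 10D supergravity.** For $J=k_1\otimes k_2$ one has $K=\operatorname{diag}(-1,0)$. With $m_{11}=e^\phi$, (2.9) makes the dilaton linear in $y$. The string-frame metric, the NS-NS 2-form and $e^\phi F_{RR}$ are independent of $y$. Such backgrounds are the T-duals of generalized supergravity solutions [2,12]. Reduction of (1.5) on $k_1$ thus gives generalized type IIA with $I\propto k_2$.

**The equations of [1].** We use neither those equations nor their differential conditions on $J$, and we do not claim term-by-term agreement. The 3-form equation printed in (1.8) of [1] has no term that survives at $C=0$. Such a term is needed to produce $2\nabla_{[m}I_{n]}$ in the ten-dimensional $B$-field equation. In (1.5) it is supplied by $P_i$.

## 3 Non-unimodular tri-vector deformations

### 3.1 Conditions on the tri-vector

Let $\mathfrak g$ be the symmetry algebra of an ordinary solution and let $\rho\in\Lambda^3\mathfrak g$. We set

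$$J^{ij}=-\tfrac12\rho^{ikl}f_{kl}{}^j,\tag{3.1}$$

which is $-2$ times the tensor of [1].

Contract the generalized Yang–Baxter equation, (1.5) of [1], with $\xi\in\mathfrak g^*$ on its unpaired index. Its two terms are then multiples of the Schouten bracket $[\iota_\xi\rho,\rho]$ and of $J(\cdot,\xi)\wedge\rho$. The additional condition $W_lJ^{lp}=0$ of [1] says that the second term vanishes on $M_4$. Since we fix no particular background, we impose both conditions in the algebra:

$$[\iota_\xi\rho,\rho]=0,\qquad J(\cdot,\xi)\wedge\rho=0\qquad\text{for all }\xi .\tag{3.2}$$

The second is automatic when $\rho$ is decomposable. This includes every case in which the Killing vectors are pointwise independent on $M_4$, since there are then at most four of them.

Assume $J\ne0$. By (3.2) some nonzero vector $k$ satisfies $k\wedge\rho=0$. There are two cases.

**(a) There are two independent such vectors.** Then $\rho=t\,k_1\wedge k_2\wedge k_3$, and $[k_i\wedge k_j,\rho]=\pm2[k_i,k_j]\wedge\rho$. So (3.2) holds exactly when $k_1,k_2,k_3$ span a subalgebra $\mathfrak h$. Writing $f_{ij}{}^k=\epsilon_{ijl}n^{lk}$, we get

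$$J^{ij}=-t\,n^{ij}.\tag{3.3}$$

Thus $J$ is the Bianchi matrix of $\mathfrak h$, and the quadratic constraint in (1.1) is the Jacobi identity. The deformation is non-unimodular whenever $\mathfrak h$ is non-abelian.

**(b) The vector $k$ is unique up to scale.** Then $J=k\otimes I$ and $\rho=k\wedge r$, with $r$ non-degenerate on a subspace $U$ not containing $k$. If $\xi(k)=0$, then $J(\xi,\cdot)\propto[k,\iota_\xi r]$ must vanish, so $k$ commutes with $U$. Taking $\xi(k)=1$ and $\xi|_U=0$ in (3.2) gives $k\wedge[r,r]=0$.

In case (b), $r$ solves the classical Yang–Baxter equation after reduction on $k$. This is the ten-dimensional bi-vector deformation treated in [4]. Only case (a) is new to eleven dimensions.

### 3.2 The deformed background

Let $(g,C)$ be an ordinary solution invariant under $\mathfrak h$, with three-dimensional non-null orbits. Let $\sigma^i$ be the 1-forms dual to $k_i$ that vanish orthogonally to the orbits. Decompose

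$$\begin{aligned}
g&=g_8+h_{ij}\sigma^i\sigma^j,\\
C&=C_{(3)}+b_i\wedge\sigma^i+\tfrac12\epsilon_{ijk}Y^i\wedge\sigma^j\wedge\sigma^k+c\,\sigma^1\wedge\sigma^2\wedge\sigma^3,\\
G&=dC=G_{(4)}+G_{(3)i}\wedge\sigma^i+\dots
\end{aligned}\tag{3.4}$$

The deformation is the pointwise action of the U-duality element $e^\Omega$. It sends $\tau=c+i\sqrt{\det h}$ to $\tau/(1+t\tau)$, as in the abelian case [13]. With $\Gamma=(1+tc)^2+t^2\det h$, the deformed fields are

$$\begin{gathered}
g'=\Gamma^{1/3}g_8+\Gamma^{-2/3}h_{ij}\sigma'^i\sigma'^j,\qquad \sigma'^i=\sigma^i-tY^i,\\
c'=\frac{c+t(c^2+\det h)}{\Gamma},\qquad Y'^i=Y^i,\qquad b'_i=b_i+\tfrac t2\epsilon_{ijk}Y^j\wedge Y^k,\\
G'_{(4)}=(1+tc)\,G_{(4)}+t\,\iota_3\iota_2\iota_1{*G},\qquad G'_{(3)i}=G_{(3)i}.
\end{gathered}\tag{3.5}$$

Primed components refer to $\sigma'^i$, and $\mathrm{vol}'=\Gamma^{1/3}\mathrm{vol}$. The components of $G'$ with two or three legs along the orbits are defined to be those of $\frac12(d+\hat d)C'$. The component $C'_{(3)}$ does not enter the equations.

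Our main statement is the following.

> *For every three-dimensional algebra $\mathfrak h$ and every such solution, the fields (3.5) satisfy (1.4) and (1.5) with $J=-tn$ wherever $\Gamma>0$.*

We first prove it for spacelike orbits.

### 3.3 Solvable algebras

A solvable three-dimensional algebra has a two-dimensional abelian ideal. Choose $k_1,k_2$ to span it, and choose coordinates in which

$$k_\alpha=\partial_\alpha,\qquad k_3=\partial_u+L^\alpha{}_\beta z^\beta\partial_\alpha .$$

Then $n=\epsilon L^T$. In the variables (2.4), invariance under $k_3$ says that $\gamma$ and $G_4$ are independent of $u$, while

$$\partial_uh=-L^Th-hL,\qquad\partial_uA=LA,\qquad\partial_uB=-L^TB,\qquad\partial_uV=-(\operatorname{tr}L)V .$$

Let $\Phi_B$ be the $y$-independent IIB dual (2.8) of the undeformed solution. Put $X=\partial_u-(\operatorname{tr}L)\,y\partial_y$ and $\tilde L=\operatorname{tr}L-L$. Using $\mathcal L_X\eta=-(\operatorname{tr}L)\eta$ and $\epsilon\tilde L=L^T\epsilon$, we find that $\mathcal L_X\Phi_B$ equals (2.9) with $K=\tilde L$. Hence the vector

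$$\xi=\partial_y+tX$$

generates the twist $K=t\tilde L$.

Choose new coordinates with $\xi=\partial_{y'}$ that agree with the old ones on the slice $y=y'=0$. In them $\Phi_B$ has the twisted form of Section 2.3. It therefore defines a solution of (1.4) and (1.5) with

$$J=-K\epsilon=-t\,\epsilon L^T=-tn .$$

It remains to identify this solution with (3.5). On the slice the coordinate change is $du\to du+t\,dy$. Formulas (3.5) are covariant under pointwise unimodular changes of the frame $k_i$, so we may take $k_3$ orthogonal to $k_1,k_2$. Then

$$\theta^\alpha=\sigma^\alpha,\qquad V=Y^3+c\,\sigma^3,\qquad B_\alpha=b_\alpha+\epsilon_{\alpha\beta}Y^\beta\wedge\sigma^3 .$$

The IIB metric is $g_B=v^{1/2}g_8+v^{-3/2}|dy+Y^3+\tau\sigma^3|^2$. Under $\sigma^3\to\sigma^3+t\,dy$,

$$dy+Y^3+\tau\sigma^3\ \to\ (1+t\tau)\Big[dy+Y^3+\frac{\tau}{1+t\tau}(\sigma^3-tY^3)\Big].$$

This gives $v'=\Gamma^{-2/3}v$ and $g_8'=\Gamma^{1/3}g_8$, together with the stated $\tau'$, $Y'^3$ and $\sigma'^3$. The matrix $m$ is unchanged, so $h'_{ij}=\Gamma^{-2/3}h_{ij}$.

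The 2-forms become $B_\alpha-\epsilon_{\alpha\beta}(A^\beta-tY^\beta)\wedge dy$. Thus $B'_\alpha=B_\alpha$ and $\sigma'^\alpha=\sigma^\alpha-tY^\alpha$. Re-expanding $B'_\alpha$ in terms of $\sigma'^3$ gives the stated $Y'^\alpha$ and $b'_\alpha$. The component $b_3'$ belongs to $C_3$ and is not needed.

The part of $H_\alpha$ orthogonal to the $(u,y)$ plane is unchanged, so $G'_{(3)\alpha}=G_{(3)\alpha}$. Finally, on the slice,

$$G'_4=\iota_\xi F_5=(1+tc)G_{(4)}+t\,\iota_3\iota_2\iota_1{*G}+G_{(3)3}\wedge\sigma'^3 .$$

The other components of $G'$ are fixed by (1.4). This completes the solvable case.

The idea of realizing a Yang–Baxter deformation as a coordinate change in a dual frame is known for bi-vectors, see [14,15].

### 3.4 Simple algebras and timelike orbits

The algebras $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\mathbb R)$ have symmetric invertible $n$ and no abelian ideal. We reach them by showing that the equations are only quadratic in $n$.

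Let $n$ be any symmetric matrix. Then $\Omega$ and $J$ are $\mathfrak h$-invariant, and so are the deformed fields. Locally spacetime is $M_8\times H$, where $H$ is a group with algebra $\mathfrak h$. In the invariant Maurer–Cartan coframe, the components of $(g,C)$ are unconstrained functions on $M_8$.

The algebraic formulas (3.5) do not involve $n$. It enters only through the Maurer–Cartan equation and through $J=-tn$, each time in place of one derivative.

Fix a point of $M_8$. Each ordinary equation for $(g,C)$, and each equation (1.5) for the deformed fields, is then a sum of two parts:

- a term linear in the second derivatives of $(g,C)$, with coefficients independent of $n$;
- a polynomial in $n$ of degree at most two, with coefficients depending on the fields and their first derivatives.

The ordinary equations can be solved for second derivatives, one for each equation. Indeed, their principal parts give the eight-dimensional Ricci tensor, the Laplacians of the scalars and the divergences of the field strengths, and these take independent values at a point.

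Substituting the result into (1.5) gives polynomials $q(n)$ of degree at most two. Their coefficients depend on the remaining, freely chosen, values and derivatives.

If $\det n=0$, any plane containing the image of $n$ is an abelian ideal. The argument of Section 3.3 holds point by point, so $q(n)=0$ for every $n$ of rank at most two. In particular $q$ vanishes on $s\,n_1+s'n_2$ for all real $s,s'$ and all rank-one $n_1,n_2$. Rank-one matrices span the symmetric matrices. By polarization, the constant, linear and quadratic parts of $q$ all vanish.

We must also check (1.4) for all three vectors $k_i$. This relation is affine in $n$. When $n$ has rank at most one, every plane containing its image is an abelian ideal, and these planes cover $\mathfrak h$. Section 3.3 then gives (1.4) for every $i$. Being affine, it holds for all symmetric $n$.

For any $\mathfrak h$, the same elimination expresses the deformed equations as algebraic functions of the free data. We have shown that they vanish on the open set where the orbits are spacelike. By analytic continuation they also vanish for timelike orbits with $\Gamma>0$, even if $k_1,k_2$ span a null plane. This proves iv).

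### 3.5 Solution examples

**$D\wedge P\wedge P$ and $D\wedge M\wedge M$.** These two tri-vectors on $AdS_4\times S^7$, considered in [1], are volume elements of algebras of Bianchi types V and III. The first has antisymmetric $J$ and is dual to a pure trombone twist. The second has $J$ of rank one and reduces to generalized type IIA.

**$SU(2)$ on flat space.** Let $[k_i,k_j]=2\epsilon_{ijk}k_k$ act freely on the spheres of $\mathbb R^4$. Then $J^{ij}=-2t\delta^{ij}$, $\Gamma=1+t^2r^6$, and

$$g'=\Gamma^{1/3}(ds^2_{1,6}+dr^2)+\Gamma^{-2/3}r^2\sigma^i\sigma^i,\qquad C'=\frac{tr^6}{\Gamma}\,\sigma^1\wedge\sigma^2\wedge\sigma^3 .$$

This gives a direct check of Section 3.4. One finds

$$*G'=6tr^2\,\mathrm{vol}_{1,6},\qquad P_i=d(r^2\Gamma^{-2/3})\wedge\sigma^i-r^2\Gamma^{-5/3}\epsilon_{ijk}\sigma^j\wedge\sigma^k .$$

Both sides of the last equation in (1.5) equal $12tr\,dr\wedge\mathrm{vol}_{1,6}$, so this is not an ordinary solution. Along $\mathbb R^{1,6}$, both sides of the Einstein equation equal $-2t^2r^4\Gamma^{-7/3}(3+\Gamma)\,g'_{\mu\nu}$.

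**$SU(2)$ along the Hopf fibres of $S^7$.** Take $AdS_4\times S^7$ with sphere radius $R$ and $G=\frac6R\mathrm{vol}_{AdS_4}$. Now $\Gamma=1+t^2R^6$ is constant, $c'=tR^6/\Gamma$, and

$$\begin{aligned}
g'&=\Gamma^{1/3}\big(ds^2_{AdS_4}+ds^2_{S^4}\big)+\Gamma^{-2/3}R^2\sigma^i\sigma^i,\\
G'_{(4)}&=\tfrac6R\big(\mathrm{vol}_{AdS_4}\pm tR^3\mathrm{vol}_{S^4}\big).
\end{aligned}$$

Both four-dimensional factors have radius $R/2$, and the sign depends on the orientation. These $AdS_4$ vacua have Kaluza–Klein vectors and flux transverse to the orbits, so they lie outside the truncation of [1].

Along $AdS_4$ the Einstein equation reads

$$-\frac{12}{R^2}\,\Gamma^{-1/3}=-\Gamma^{-4/3}\Big(\frac{12}{R^2}+(6+4+2)\,t^2R^4\Big),$$

which holds for all $t$. The three $t^2$ terms come from the flux on $S^4$, the flux with two legs along the fibre, and $Q_{MN}$.

## 4 Conclusions and discussions

Equations (1.5) generalize 11D supergravity without a split or a truncation. They contain generalized type IIA and massive 11D supergravity as special cases, and they are solved by non-unimodular deformations along all non-abelian Bianchi algebras. They require isometries, so the fields depend on at most ten coordinates when $J\neq0$, and on at most nine when $J$ is not symmetric.

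It was asked in [1] whether $J$ can be read as a derivative along a dual coordinate. On the planar branch it can: $K=J\epsilon$ generates the dependence on the IIB coordinate $y$. The antisymmetric part of $J$ rescales the whole IIB metric, including its external part, as the authors of [1] suspected.

For $\mathfrak{su}(2)$, our result is an eleven-dimensional counterpart, at finite $t$, of the eight-dimensional duality in [9]. That duality relates the Salam–Sezgin gauging to massive 11D supergravity on a torus.

Two questions remain open. We have treated only the bosonic equations, and have not examined $\kappa$-symmetry of the membrane. We have also not covered tri-vectors that satisfy the second condition in (3.2) only after evaluation on a particular background. The $P\wedge P\wedge M$ example of [1] is of this kind, although it gives an ordinary solution.

## Appendix A. Einstein and scalar equations on the planar branch

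Let $\mathcal E_{MN}=\hat R_{(MN)}-\frac12\langle\iota_MG,\iota_NG\rangle+\frac16g_{MN}|G|^2$. By (2.1) and (2.6), it is given by the ordinary Kaluza–Klein formulas with $D$ and $F^\alpha$ in place of $d$ and $dA^\alpha$.

The identities $d^2=0$ and $dF^\alpha=0$ now fail by terms proportional to the 2-form $\mathcal F$ and the 3-forms $G_\alpha$. No scalar, vector or symmetric tensor is linear in these, so the replacement is unambiguous. In particular, the mixed components of $\mathcal E$ give the usual equation for $A^\alpha$, in the form (2.10). The mixed components of $Q$ vanish.

The remaining IIB equations are

$$\begin{aligned}
R_{MN}={}&\tfrac14\operatorname{tr}(m^{-1}\partial_Mm\,m^{-1}\partial_Nm)+\tfrac14\langle\iota_MF_5,\iota_NF_5\rangle\\
&+\tfrac12m^{\alpha\beta}\big(\langle\iota_MH_\alpha,\iota_NH_\beta\rangle-\tfrac14g_{MN}\langle H_\alpha,H_\beta\rangle\big),\\
\nabla^M(m^{-1}\nabla_Mm)^\alpha{}_\beta={}&-m^{\alpha\gamma}\langle H_\gamma,H_\beta\rangle+\tfrac12\delta^\alpha_\beta\, m^{\gamma\delta}\langle H_\gamma,H_\delta\rangle .
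\end{aligned}\tag{A.1}$$

Both theories are covariant under $y\to y+\zeta(x)$. At a chosen point we may therefore set $y=0$, $V=0$ and $\partial_{(\mu}V_{\nu)}=0$. There $D$ agrees with $d$ in first derivatives and in symmetrized second derivatives.

Write $g_B=e^{-\kappa y/2}\bar g$, with $\bar g$ independent of $y$. The conformal transformation of the Ricci tensor is

$$R_{MN}=\bar R_{MN}+2\kappa\bar\nabla_M\partial_Ny+\tfrac{\kappa^2}2\big(\partial_My\,\partial_Ny-|dy|^2\bar g_{MN}\big)+\tfrac\kappa4\,\bar g_{MN}\bar\Box y .$$

Because $\partial_y$ is Killing for $\bar g$, at our point $\bar\nabla_M\partial_Ny=\frac32\eta_{(M}\partial_{N)}\log v$, which is traceless. Label the unit direction along $\eta$ by 9. Then

$$R_{\mu\nu}=\bar R_{\mu\nu}-\tfrac12\kappa^2v^2\gamma_{\mu\nu},\qquad R_{99}=\bar R_{99},\qquad R_{\mu9}=\bar R_{\mu9}+\tfrac32\kappa v^{3/4}\partial_\mu\log v .$$

**Mixed components.** We have $\bar R_{\mu9}=\frac12v^{3/2}\nabla^\nu(v^{-9/4}\mathcal F_{\mu\nu})$, computed with the metric $v^{1/2}\gamma$. The scalars contribute $\frac12v^{3/4}\operatorname{tr}(Km^{-1}\partial_\mu m)$ to (A.1). Thus the ordinary equation for $V$ acquires a source:

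$$\nabla^\nu(v^{-9/4}\mathcal F_{\mu\nu})+\dots=v^{-3/4}\big[\operatorname{tr}(Km^{-1}D_\mu m)-3\kappa D_\mu\log v\big].$$

The dots are the same quadratic form terms as at $J=0$. The Hodge dual of this equation is (2.7d).

**Other components.** Put $N=K-\frac\kappa2$ and $\bar N=m^{-1}N^Tm$. Then $m^{-1}\partial_ym=N+\bar N$ and $\partial_y\bar N=[\bar N,N]$.

Let $\bar{\mathcal E}$ and $\bar{\mathcal S}$ denote the left minus right sides of the two equations (A.1), with the $y$-derivatives of $g_B$ and $m$ omitted. The full equations become

$$\begin{gathered}
\bar{\mathcal E}_{\mu\nu}=\tfrac12\kappa^2v^2\gamma_{\mu\nu},\qquad
\bar{\mathcal E}_{99}=\tfrac14v^{3/2}\operatorname{tr}(N+\bar N)^2,\\
\bar{\mathcal S}=-v^{3/2}\big([\bar N,N]-2\kappa(N+\bar N)\big).
\end{gathered}\tag{A.2}$$

The standard equivalence of 11D supergravity on $T^2$ with type IIB on a circle [10] gives

$$\bar{\mathcal E}_{\mu\nu}=\mathcal E_{\mu\nu}+\tfrac14\gamma_{\mu\nu}\mathcal E^\alpha{}_\alpha,\qquad
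\bar{\mathcal E}_{99}=-\tfrac34v^{-1/2}\mathcal E^\alpha{}_\alpha,\qquad
\bar{\mathcal S}=-2v^{-1/2}(\mathcal E^\alpha{}_\beta)_{\rm traceless}.\tag{A.3}$$

The coefficients can be read off from the second derivatives of $\gamma$ and $h$. The field strengths enter these identities algebraically, so (A.3) remains valid after the replacements (2.6).

In an orthonormal frame of the plane, write $J=p\,\mathbb 1+S+s\,\epsilon$ with $S$ symmetric and traceless. Then

$$v\kappa=-2s,\qquad v(N+\bar N)=2S\epsilon,\qquad v^2[\bar N,N]=-4pS .$$

Equations (A.2) and (A.3) are therefore equivalent to

$$\mathcal E_{\mu\nu}=\big(2s^2+\tfrac13\operatorname{tr}S^2\big)\gamma_{\mu\nu},\qquad
\mathcal E_{\alpha\beta}=\big(-2pS+4sS\epsilon-\tfrac23\operatorname{tr}S^2\,\mathbb 1\big)_{\alpha\beta}.$$

On the other hand, the coefficient of $g_{MN}$ in (1.6) is $2s^2+\frac13\operatorname{tr}S^2$. Its first two terms add up to $-2pS+4sS\epsilon-(2s^2+\operatorname{tr}S^2)\mathbb 1$. Hence these equations are exactly $\mathcal E_{MN}=Q_{MN}$.
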